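\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Discrete spectrum and bounded complexity]{Discrete spectrum and bounded
complexity for amenable group actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yu, Zhang and Zhang which describes
discrete spectrum, for actions of countable amenable groups, in terms of bounded
complexity, mean equicontinuity and equicontinuity in the mean.

The main step is to average projections of bounded rank over F{\o}lner sets. A
weak limit of the averages is a compact operator commuting with the action, and
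its eigenspaces are the required invariant subspaces. No ergodic theorem is used.
\end{abstract}

\subjclass[2020]{Primary 37A35; Secondary 37A15}
\keywords{discrete spectrum, amenable group, bounded complexity, mean
equicontinuity, Hilbert--Schmidt operator}
\maketitle

\section{Introduction}

Since the work of Halmos and von Neumann \cite{HVN}, systems with discrete
spectrum have served as the basic examples of orderly behaviour in ergodic theory.

One way to recognize them is to count orbits up to a small average error. For a
single transformation, Ferenczi \cite{Fer} did this with the Hamming distance in
the ergodic case, and Yu \cite{Yu} removed the ergodicity assumption. Criteria in
terms of averaged metrics are due to Vershik, Zatitskiy and Petrov \cite{VZP}, to
Huang, Wang and Ye \cite{HWY}, and to Huang, Li, Thouvenot, Xu and Ye
\cite{HLTXY}. The link with mean equicontinuity was made in \cite{GR,HLTXY}.

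Yu, Zhang and Zhang \cite{YZZ} established all these criteria for countable
amenable groups. Later work treats extensions \cite{Lott} and locally compact
groups \cite{HMXZ}. Most recently, Li, Yu and Zhong \cite{LYZ} obtained a version
for a single partition, formulated through precompactness of orbits in $L^2$.

\medskip

The aim of this note is to prove the theorem of \cite{YZZ} directly from the
definitions, which we now recall.

\medskip

\emph{Throughout, $G$ is a countably infinite discrete amenable group acting by
homeomorphisms on a compact metric space $(X,d)$, and $\mu$ is an invariant Borel
probability measure, not necessarily ergodic.} We fix a \emph{F{\o}lner sequence}
$\{F_n\}$: the sets $F_n\subset G$ are finite and nonempty, and
$|gF_n\Delta F_n|/|F_n|\to0$ for each $g\in G$. It is \emph{tempered}, with
constant $C_0$, if
\[
|F_n^*|\le C_0|F_n|\quad\text{for all }n,\qquad\text{where }
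F_n^*=\bigcup_{k<n}F_k^{-1}F_n .
\]
Write $H_c$ for the closed linear span of the finite dimensional subspaces of
$L^2(\mu)$ that are invariant under all the unitary operators $U_gf=f\circ g$.
The measure $\mu$ has \emph{discrete spectrum} when $H_c=L^2(\mu)$.

For a function $u$ and a semimetric $w$ on $X$, and a finite nonempty set
$F\subset G$, put
\[
\overline u_F(x)=\frac1{|F|}\sum_{g\in F}u(gx),\qquad
\overline w_F(x,y)=\frac1{|F|}\sum_{g\in F}w(gx,gy).
\]
Let $C(\overline w_F,\ep)$ be the least positive number of open
$\overline w_F$-balls of radius $\ep/2$ whose union has measure greater than
$1-\ep$. Then $\mu$ has \emph{bounded complexity} with respect to
$\{\overline w_{F_n}\}$ if $\sup_nC(\overline w_{F_n},\ep)<\infty$ for every
$\ep>0$; by monotonicity, only $\ep<1$ matters. Apart from $d$, we use the
semimetrics $H^\alpha$ attached to finite Borel partitions $\alpha$. Here
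$H^\alpha(x,y)$ is $0$ if $x,y$ lie in the same atom and $1$ otherwise, so that
$\overline{H^\alpha}_F$ is the normalized Hamming distance between
$\alpha$-names along $F$.

A compact set $K\subset X$ is \emph{mean equicontinuous} if for each $\ep>0$ there
is $\delta>0$ such that
\[
x,y\in K,\quad d(x,y)<\delta\quad\Longrightarrow\quad
\limsup_{n\to\infty}\overline d_{F_n}(x,y)<\ep .
\]
It is \emph{equicontinuous in the mean} if the same holds with $\sup_n$ in place
of $\limsup_n$. The measure $\mu$ is said to have either property along $\{F_n\}$
if there are compact sets with that property of measure arbitrarily close to $1$.

\begin{thm}[Yu, Zhang and Zhang \cite{YZZ}]\label{main}
For any F{\o}lner sequence $\{F_n\}$, these four conditions are equivalent:
\begin{enumerate}
\item $\mu$ has discrete spectrum;
\item $\mu$ has bounded complexity with respect to $\{\overline d_{F_n}\}$;
\item for every finite Borel partition $\alpha$, $\mu$ has bounded complexity with
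respect to $\{\overline{H^\alpha}_{F_n}\}$;
\item the same holds for every Borel partition $\alpha=\{A,X\setminus A\}$.
\end{enumerate}
When $\{F_n\}$ is tempered, two further conditions may be added to the list:
\begin{enumerate}
\item[(5)] $\mu$ is mean equicontinuous along $\{F_n\}$;
\item[(6)] $\mu$ is equicontinuous in the mean along $\{F_n\}$.
\end{enumerate}
\end{thm}

The hard direction leads from bounded complexity to discrete spectrum, because the
covering balls change with $n$. The proof in \cite{YZZ}, which builds on
\cite{VZP}, passes to a tempered subsequence and applies the pointwise ergodic
theorem on $X\times X$ to find one cover that serves for all $n$. A packing
argument then gives precompact orbits in $L^2(\mu\times\mu)$. Precompactness is
transferred to $L^2(\mu)$, and a theorem of Zimmer \cite{Zimmer} converts it into
membership in $H_c$.

We replace all these steps by one observation. A cover by $M$ balls gives a
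projection of Hilbert--Schmidt norm at most $\sqrt M$, and this bound survives
conjugation, averaging and weak limits, however the balls change. We thus obtain a
compact operator which commutes with $G$ and almost fixes a given function. The
use of such operators to produce finite dimensional invariant subspaces is
classical in the theory of weak mixing, see \cite{KvN} and \cite[Chapter 2]{KL},
and so is the construction of invariant objects by F{\o}lner averaging. What we
add is the application of these devices to the covers.

The proof assumes only basic measure theory, weak compactness of balls in Hilbert
space, and the spectral theorem for compact self-adjoint operators. Temperedness
enters once, through a maximal inequality, for which we include a short proof.

\medskip

Section 2 relates bounded complexity to the space $H_c$, treating metrics and
partitions together. Theorem \ref{main} is deduced in Section 3.

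\section{Lipschitz functions and bounded complexity}

\emph{In this section $w$ denotes either $d$ or $H^\alpha$, for a finite Borel
partition $\alpha$.} Let $\Lip(w)$ be the set of $f\colon X\to\mathbb R$ such that
$|f(x)-f(y)|\le w(x,y)$ for all $x,y\in X$. These functions are bounded and Borel.
Our goal is the following counterpart of \cite[Theorem 2.1]{YZZ}; for $w=H^\alpha$
compare also \cite[Theorem 1.2]{LYZ}.

\begin{thm}\label{local}
The measure $\mu$ has bounded complexity with respect to $\{\overline w_{F_n}\}$
if and only if $\Lip(w)\subset H_c$.
\end{thm}

The ``if'' part rests on an estimate that will also yield equicontinuity in the
mean. It condenses the approximation argument of \cite[Lemma 2.3 and
Theorem 2.6]{YZZ}. Combining such an approximation with Markov's inequality, as we
do afterwards, follows the treatment of $\mathbb Z$-actions in \cite{HWY,Yu}.

\begin{lem}\label{approx}
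Suppose that $\Lip(w)\subset H_c$, and let $\eta>0$. There are $\delta>0$, a
compact set $K$ with $\mu(X\setminus K)<\eta$, and a Borel function $u\ge0$ with
$\int u\,d\mu<\eta$, such that
\[
\overline w_F(x,y)\le\overline u_F(x)+\overline u_F(y)
\]
for all finite nonempty $F\subset G$ and all $x,y\in K$ with $d(x,y)<\delta$.
\end{lem}

\begin{proof}
Choose $f_1,\dots,f_l\in\Lip(w)$ such that
\[
w(x,y)\le\frac\eta2+\sum_i|f_i(x)-f_i(y)|\qquad(x,y\in X).
\]
For $w=H^\alpha$, take the indicators of the atoms. For $w=d$, take
$f_i=d(\cdot,z_i)$, where $\{z_i\}$ is a finite $\eta/4$-dense set, and use
$d(x,y)\le2f_i(x)+|f_i(x)-f_i(y)|$.

As $f_i\in H_c$, there are a finite dimensional invariant subspace $V$ and Borel
functions $\phi_i\in V$ with $\sum_i\|f_i-\phi_i\|_2<\eta/2$. Put
$u=\eta/2+\sum_i|f_i-\phi_i|$. Then $\int u\,d\mu<\eta$, and
\begin{equation}\label{eq:w}
w(x,y)\le u(x)+u(y)-\frac\eta2+\sum_i|\phi_i(x)-\phi_i(y)|\qquad(x,y\in X).
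\end{equation}

Let $e_1,\dots,e_r$ be Borel functions forming an orthonormal basis of $V$. Each
$\phi_i\circ g$ is almost everywhere equal to a linear combination of the $e_j$,
with coefficients of modulus at most $\|\phi_i\|_2$. These countably many
identities hold on a common set of full measure. By Lusin's theorem, that set
contains a compact $K$ with $\mu(X\setminus K)<\eta$ on which every $e_j$ is
continuous, hence uniformly continuous. So there is $\delta>0$ such that
\[
\sum_i|\phi_i(gx)-\phi_i(gy)|
\le\sum_i\|\phi_i\|_2\sum_j|e_j(x)-e_j(y)|\le\frac\eta2
\]
for all $g\in G$ and all $x,y\in K$ with $d(x,y)<\delta$. Apply \eqref{eq:w} to the
pair $(gx,gy)$ and average over $g\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
($\Leftarrow$) Let $0<\ep<1$ and apply Lemma \ref{approx} with $\eta=\ep^2/8$.
Cover $K$ by finitely many sets, say $M$, of $d$-diameter less than $\delta$.
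Given $n$, put $Y=\{x\in K:\overline u_{F_n}(x)<\ep/4\}$. Markov's inequality gives
$\mu(X\setminus Y)<\eta+4\eta/\ep<\ep$. Pick a point of $Y$ in each of the $M$ sets
that meets $Y$. By the lemma, the open $\overline w_{F_n}$-balls of radius $\ep/2$
about these points cover $Y$. Hence $C(\overline w_{F_n},\ep)\le M$.

\medskip

($\Rightarrow$) Let $f\in\Lip(w)$. Since $H_c$ is a linear space containing the
constants, we may subtract a constant and scale down, so that $0\le f\le1$. Fix
$\ep>0$ and let $M=\sup_nC(\overline w_{F_n},\ep)$.

For each $n$, by making the covering balls disjoint, we get points
$x_1,\dots,x_M$ and disjoint Borel sets $B_1,\dots,B_M$, depending on $n$ and
possibly empty, such that
\[
\mu\Big(\bigcup_iB_i\Big)>1-\ep\qquad\text{and}\qquad
\overline w_{F_n}(x,x_i)<\ep\quad\text{for }x\in B_i .
\]
Let $P_n$ be the orthogonal projection of $L^2(\mu)$ onto the span of the
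functions $1_{B_i}$, and set
\[
T_n=\frac1{|F_n|}\sum_{g\in F_n}U_g^{-1}P_nU_g .
\]
The function $P_nU_gf$ is at least as close to $U_gf$ as
$\sum_if(gx_i)1_{B_i}$ is. Also $|f(gx)-f(gx_i)|^2\le w(gx,gx_i)$, because
$0\le f\le1$. By convexity,
\begin{equation}\label{eq:close}
\begin{aligned}
\|f-T_nf\|_2^2
&\le\frac1{|F_n|}\sum_{g\in F_n}\|U_gf-P_nU_gf\|_2^2\\
&\le\frac1{|F_n|}\sum_{g\in F_n}\Big\|U_gf-\sum_if(gx_i)1_{B_i}\Big\|_2^2\\
&\le\sum_i\int_{B_i}\overline w_{F_n}(x,x_i)\,d\mu(x)
+\mu\Big(X\setminus\bigcup_iB_i\Big)\le2\ep .
\end{aligned}
\end{equation}
Moreover $U_gU_h=U_{hg}$, so $U_h^{-1}T_nU_h$ is the average of $U_g^{-1}P_nU_g$
over $g\in hF_n$. Therefore, in operator norm,
\begin{equation}\label{eq:inv}
\|U_h^{-1}T_nU_h-T_n\|\le\frac{|hF_n\Delta F_n|}{|F_n|}\longrightarrow0
\qquad(h\in G).
\end{equation}

Each $T_n$ is an average of orthogonal projections of rank at most $M$. It is thus
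self-adjoint, with Hilbert--Schmidt norm at most $\sqrt M$. The Hilbert--Schmidt
operators form a Hilbert space, so a subsequence of $\{T_n\}$ converges weakly in
that space to some $T$. In particular
$\langle T_n\phi,\psi\rangle\to\langle T\phi,\psi\rangle$ along the subsequence,
for all $\phi,\psi\in L^2(\mu)$. The operator $T$ is compact and self-adjoint. It
commutes with every $U_h$ by \eqref{eq:inv}, and $\|f-Tf\|_2^2\le2\ep$ by
\eqref{eq:close} and the weak lower semicontinuity of the norm.

The eigenspaces of $T$ for nonzero eigenvalues are therefore finite dimensional and
invariant, and by the spectral theorem $Tf$ lies in their closed span. So
$Tf\in H_c$, and $f$ is within $\sqrt{2\ep}$ of $H_c$. Letting $\ep\to0$ gives
$f\in H_c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the part that holds for every F{\o}lner sequence.

\begin{proof}[Proof of the equivalence of $(1)$--$(4)$]
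By Theorem \ref{local}, (1) implies (2) and (3), and (4) is a special case of (3).
By the same theorem, (2) implies that $H_c$ contains all Lipschitz functions on
$(X,d)$, and (4) implies that it contains the indicators of all Borel sets. Either
family spans a dense subspace of $L^2(\mu)$, so either condition implies (1).
\end{proof}

For the tempered case we need the maximal inequality of Lindenstrauss
\cite[Theorem 3.2]{Lin}. The proof below adapts the selection rule of Stein and
Str\"omberg \cite{SS}. The connection between these two works appears in
\cite{NT}, and Aldaz \cite{Aldaz} used the rule in place of random coverings in
metric spaces.

\begin{lem}\label{maximal}
Let $\{F_n\}$ be tempered with constant $C_0$, and put $c=2(1+C_0)$. For every
integrable Borel function $u\ge0$ and every $\lambda>0$,
\[
\mu\Big\{\sup_n\overline u_{F_n}>\lambda\Big\}\le\frac c\lambda\int u\,d\mu .
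\]
\end{lem}

\begin{proof}
Fix $N$. For $n=N,N-1,\dots,1$ in turn, define
\[
D_n=\Big\{x:\ \overline u_{F_n}(x)>\lambda,\ \sum_{n<m\le N}q_m(x)\le1\Big\},
\]
\[
p_n=\frac1{|F_n|}\sum_{g\in F_n}1_{gD_n},\qquad
q_n=\frac1{|F_n|}\sum_{g\in F_n^*}1_{gD_n}.
\]
We claim that $\sum_np_n\le2$. Given a point $z$ where this sum is positive, let
$k$ be the least index with $p_k(z)>0$, and write $z=ax$ with $a\in F_k$ and
$x\in D_k$. For $n>k$ we have $a^{-1}F_n\subset F_n^*$, whence $p_n(z)\le q_n(x)$.
Thus $\sum_np_n(z)\le1+\sum_{n>k}q_n(x)\le2$, as claimed. By invariance of $\mu$,
\[
\lambda\sum_n\mu(D_n)\le\sum_n\int_{D_n}\overline u_{F_n}\,d\mu
=\int u\sum_np_n\,d\mu\le2\int u\,d\mu .
\]
If $\overline u_{F_n}(x)>\lambda$ for some $n\le N$, then either $x\in D_n$ or
$\sum_mq_m(x)>1$. Since $\int q_n\,d\mu\le C_0\mu(D_n)$, it follows that
\[
\mu\Big\{\max_{n\le N}\overline u_{F_n}>\lambda\Big\}
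\le\sum_n\int(1_{D_n}+q_n)\,d\mu
\le(1+C_0)\sum_n\mu(D_n)\le\frac c\lambda\int u\,d\mu .
\]
Now let $N\to\infty$.
\end{proof}

Assume from here on that $\{F_n\}$ is tempered. Since (6) clearly implies (5), two
implications complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of $(1)\Rightarrow(6)$]
Let $\tau>0$. For $k\ge1$, take $\delta_k,K_k,u_k$ from Lemma \ref{approx}, applied
with $w=d$ and $\eta_k=4^{-k}\tau/(1+c)$. Put
\[
Y_k=\Big\{x\in K_k:\ \sup_n\overline{(u_k)}_{F_n}(x)\le2^{-k}\Big\}.
\]
Lemma \ref{maximal} gives $\mu(X\setminus Y_k)<\eta_k+c2^k\eta_k\le2^{-k}\tau$. By
regularity, $\bigcap_kY_k$ contains a compact set $K$ with $\mu(K)>1-\tau$. For
every $k$ and all $x,y\in K$ with $d(x,y)<\delta_k$, Lemma \ref{approx} yields
$\sup_n\overline d_{F_n}(x,y)\le2^{1-k}$. So $K$ is equicontinuous in the mean.
\end{proof}

\begin{proof}[Proof of $(5)\Rightarrow(2)$]
Let $0<\ep<1$, and take a mean equicontinuous compact set $K$ with
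$\mu(K)>1-\ep$. By compactness there are $x_1,\dots,x_M\in K$ such that every
$y\in K$ satisfies $\limsup_n\overline d_{F_n}(x_i,y)<\ep/2$ for some $i$. Let
$W_n$ be the union of the open $\overline d_{F_n}$-balls of radius $\ep/2$ about
these points. Each point of $K$ lies in $W_n$ for all large $n$, so Fatou's lemma
gives $\liminf_n\mu(W_n)\ge\mu(K)>1-\ep$. Hence $C(\overline d_{F_n},\ep)\le M$ for
all but finitely many $n$. The remaining values are finite, because $X$ is compact
and each $\overline d_{F_n}$ is continuous.
\end{proof}

\end{document}
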